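\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ubar}{\overline{\mathbf{u}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\delE}{\delta\mathscr{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dx}{\,\rd\bx}
\newcommand{\dxp}{\,\rd\bx'}
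\newcommand{\ddt}{\frac{\rd}{\rd t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Swarming with pressure]{Swarming with pressure:\\ flocking from conservation of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tadmor's flocking theorem for $p$-alignment hydrodynamics with singular kernels and an entropic pressure, for which no closure is assumed. The known proof controls the diameter of the crowd through its velocity, using an enstrophy bound, a fractional Sobolev embedding and a bootstrap. We show that the hypotheses already bound the diameter: a crowd of given mass which stays away from vacuum has bounded volume, so it cannot become long unless its shape degenerates. Jensen's inequality then shows that the energy fluctuations decay exponentially for $p=1$ and like $t^{-1/(p-1)}$ for $p>1$, in every dimension and with no heavy-tail condition.
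\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- flocking without closure}\label{sec:intro}

Agents which keep adjusting their velocities to those of their neighbors tend to end up moving as one flock. The standard model of this mechanism is due to Cucker and Smale \cite{CS2007}; see \cite{HT2008} for its hydrodynamic description and \cite{HHK2010} for its nonlinear version, $p$-alignment. A proof of flocking has two tasks. It must show that velocities equalize while the crowd stays together, and that the crowd does stay together. Without pressure, both are handled by a maximum principle \cite{HL2009,TT2014,CCT2026}. Pressure destroys this principle; see \cite{AC2022,ACC2026} for one-dimensional results with a prescribed pressure law.

Tadmor \cite{Tad2023} proved flocking with no pressure law at all, for \emph{entropic} pressures and kernels with a singular head and a heavy tail.\footnote{Numbered references to \cite{Tad2023} follow its arXiv version.} His Theorem 4.1 settles the first task. For the second, he extracts from the singular head a space-time bound on the velocity in $\dot W^{s,2p}$, and converts it into a H\"older bound by an extension theorem and Morrey's inequality. Integration along particle paths shows that the diameter grows at most algebraically, which gives his Theorems 6.4 and 6.5. A bootstrap with time weights then gives a bounded diameter and a better rate, Theorem 6.8, when $1<p<3/2$ and $d\leq2$. The same route is taken for several species in \cite{LT2023}, and we know of no other proof.

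Our observation is that the second task requires no estimate on the velocity. The theorems assume that the density is at least $\rho_->0$ inside the crowd, so a crowd of mass $M$ has volume at most $M/\rho_-$. They also assume that its shape is regular. Together these bound the diameter.

In section \ref{sec:swarming} we derive the energy balance, and in section \ref{sec:fluctuations} we integrate it. This part follows \cite{HT2008,Tad2021,Tad2023}, with one constant corrected. The new step is lemma \ref{lem:dispersion} in section \ref{sec:flocking}. It yields a single flocking statement, theorem \ref{thm:flocking}, from which we read off the three theorems of \cite[\S6]{Tad2023}. No result of \cite{Tad2023} is used. Appendix \ref{sec:constant} explains the corrected constant and is not part of the proof.

\subsection{The $p$-alignment equations}
Fix $d\geq1$ and $p\geq 1$. The crowd occupies the compact set $\cS(t)=\operatorname{supp}\rho(t,\cdot)\subset\R^d$, of diameter $D(t)$ and mass $M>0$. Its density $\rho$, velocity $\bu$ and pressure tensor $\PP$ satisfy
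\begin{subequations}\label{eqs:hydro}
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu+\PP)=\bA_p:=\int\phi(\bx,\bx')|\bu'-\bu|^{2p-2}(\bu'-\bu)\rho\rho'\dxp .
\end{aligned}\right.
\end{equation}
A prime denotes evaluation at $\bx'$, and unmarked spatial integrals are over $\cS(t)$. The kernel $\phi$ is symmetric and has a non-increasing radial minorant,
\begin{equation}\label{eq:minorant}
\phi(\bx,\bx')=\phi(\bx',\bx)\geq k(|\bx-\bx'|)\geq0 .
\end{equation}
\end{subequations}

\noindent{\bf Singular kernels}. A kernel has order $(s,\beta)$, where $0<s<1$ and $\beta\geq0$, if for some $R,C_k>0$,
\begin{equation}\label{eq:singular}
\phi(\bx,\bx')\ \left\{\begin{array}{ll}
=|\bx-\bx'|^{-(d+2sp)}, & |\bx-\bx'|\leq R,\\[1ex]
\geq C_k(1+|\bx-\bx'|)^{-\beta}, & |\bx-\bx'|>R .
\end{array}\right.
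\end{equation}
In this case $\bA_p$ is a principal value, and we take
\begin{equation}\label{eq:k}
k(r):=\min\big\{r^{-(d+2sp)},\,C_k(1+r)^{-\beta}\big\}>0 .
\end{equation}

\subsection{Entropic pressure}
The following form of Tadmor's notion covers all three of his variants.

\begin{definition}[{\bf Entropic pressure}]\label{def:entropic}
The tensor $\PP$ is entropic if the internal energy $\rho e:=\frac12\trace\PP$ is non-negative and, for some $C^1$ flux $\bq$,
\begin{equation}\label{eq:entropic}
\partial_t(\rho e)+\nabla\cdot(\rho e\bu+\bq)+\trace(\PP\nabla\bu)\leq-J,
\qquad \int J\dx\geq Mk(D(t))\int(2e)^p\rho\dx .
\end{equation}
\end{definition}

\noindent
Here $\trace(\PP\nabla\bu)=\sum_{i,j}\PP_{ij}\partial_ju_i$. In \cite[Definitions 1.1 and 2.2]{Tad2023} the choices are, respectively,
\begin{equation}\label{eq:J}
J=2\int\phi\,e\rho\rho'\dxp\quad(p=1),\qquad
J=\frac12\int\phi\,\big((2e)^p+(2e')^p\big)\rho\rho'\dxp .
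\end{equation}
For singular kernels, \cite[(6.4)]{Tad2023} uses the second choice with the weight $\phi$ replaced by $D(t)^{-(d+2sp)}$. In each case the weight is at least $k(D(t))$, so $J$ satisfies the lower bound in \eqref{eq:entropic}.

\section{Swarming and the balance of energy}\label{sec:swarming}

The edge of the crowd is carried by the flow, and on it we impose
\begin{equation}\label{eq:BCs}
\PP\bn=0,\qquad \bq\cdot\bn=0\qquad\text{on }\partial\cS(t).
\end{equation}
As in \cite{Tad2023}, we work with strong solutions. Thus $\rho$ is bounded, $\bu$ and $\PP$ are Lipschitz on $\cS(t)$, the equations hold pointwise, and there is enough regularity for the divergence theorem and the transport formula,
\begin{equation}\label{eq:transport}
\ddt\int f\dx=\int\big(\partial_tf+\nabla\cdot(f\bu)\big)\dx .
\end{equation}
A strong solution of \eqref{eqs:hydro} which satisfies \eqref{eq:entropic} and \eqref{eq:BCs} is called a \emph{strong entropic solution}.

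Exchanging $\bx$ and $\bx'$ gives, for every Lipschitz field $\bw$,\footnote{For the kernels \eqref{eq:singular}, apply this to the truncation $|\bx-\bx'|>\eps$ and let $\eps\to0$. The integrand on the right is $O(|\bx-\bx'|^{2p(1-s)-d})$, hence integrable near the diagonal. The limit is the usual meaning of the principal value tested against $\bw$.}
\begin{equation}\label{eq:sym}
\int\bw\cdot\bA_p\dx=-\frac12\iint\phi\,|\bu'-\bu|^{2p-2}(\bu'-\bu)\cdot(\bw'-\bw)\rho\rho'\dx\dxp .
\end{equation}
In particular $\int\bA_p\dx=0$. Taking $f=\rho$ and $f=\rho u_i$ in \eqref{eq:transport}, we see that the mass $M$ and the mean velocity $\ubar:=\frac1M\int\rho\bu\dx$ are constant in time.

\medskip\noindent
{\bf Energy fluctuations}. The distance from a flock is measured by
\[
\delE(t):=\int\Big(\frac12|\bu-\ubar|^2+e\Big)\rho\dx .
\]
For $f=\frac12\rho|\bu-\ubar|^2$, the equations \eqref{eq:hydro} give $\partial_tf+\nabla\cdot(f\bu)=(\bu-\ubar)\cdot(\bA_p-\nabla\cdot\PP)$. Hence, by \eqref{eq:BCs}--\eqref{eq:sym},
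\[
\ddt\int\frac12|\bu-\ubar|^2\rho\dx=\int\trace(\PP\nabla\bu)\dx-\frac12\iint\phi\,|\bu'-\bu|^{2p}\rho\rho'\dx\dxp .
\]
For $f=\rho e$, the inequality \eqref{eq:entropic} gives
\[
\ddt\int e\rho\dx\leq-\int\trace(\PP\nabla\bu)\dx-Mk(D(t))\int(2e)^p\rho\dx .
\]
The pressure terms cancel in the sum. Since $\phi\geq k(D(t))$ on $\cS(t)\times\cS(t)$, we obtain
\begin{equation}\label{eq:dissipation}
\ddt\delE\leq-\frac12k(D(t))\iint\Big(|\bu'-\bu|^{2p}+(2e)^p+(2e')^p\Big)\rho\rho'\dx\dxp .
\end{equation}

\section{Decay of fluctuations}\label{sec:fluctuations}

Expanding the square around $\ubar$ shows that
\[
\iint\big(|\bu'-\bu|^2+2e+2e'\big)\rho\rho'\dx\dxp=4M\,\delE .
\]
Apply Jensen's inequality to the average over the three summands and over the probability measure $M^{-2}\rho\rho'\dx\dxp$. It shows that the double integral in \eqref{eq:dissipation} is at least $3M^2\big(4\delE/3M\big)^p$. Therefore
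\begin{equation}\label{eq:riccati}
\ddt\delE\leq-c_p\,k(D(t))\,(\delE)^p,\qquad c_p:=2M\Big(\frac{4}{3M}\Big)^{p-1}.
\end{equation}
While $\delE>0$ we divide by $(\delE)^p$ and integrate; once $\delE$ vanishes it stays zero. This proves the following.

\begin{theorem}[{\bf Decay of energy fluctuations}]\label{thm:decay}
Every strong entropic solution of \eqref{eqs:hydro} satisfies, with $K(t):=\int_0^tk(D(\tau))\,\rd\tau$,
\begin{equation}\label{eq:decay}
\delE(t)\leq\left\{\begin{array}{ll}
e^{-2MK(t)}\,\delE(0), & p=1,\\[1ex]
\big\{\delE(0)^{1-p}+(p-1)c_pK(t)\big\}^{-\frac1{p-1}}, & p>1 .
\end{array}\right.
\end{equation}
\end{theorem}

\begin{remark}[{\bf A corrected constant}]\label{rem:constant}
For $p=1$ this is \cite[Theorem 4.1]{Tad2023}. For $p>1$, dropping the initial term in \eqref{eq:decay} gives
\[
\delE(t)\leq\tfrac32\big\{(p-1)2^pM^{2-p}K(t)\big\}^{-\frac1{p-1}},
\]
which is stated there without the factor $\frac32$. The convexity step in \cite[(4.3)]{Tad2023} fails when its three summands are equal and non-zero, and appendix \ref{sec:constant} shows that some factor larger than $1$ is necessary. No decay rate is affected.
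\end{remark}

\section{Flocking of $p$-alignment with entropic pressure}\label{sec:flocking}

\subsection{Volume and dispersion bounds}
We now make three assumptions.

\begin{enumerate}[label={(H\arabic*)}]
\item\label{H1} $(\rho,\bu,\PP)$ is a strong entropic solution for all $t\geq0$.
\item\label{H2} The shape of the crowd does not degenerate, in \emph{any one} of the following senses.
\begin{enumerate}[label={(\alph*)}]
\item The boundary condition $\bu\cdot\bn=0$ holds on $\partial\cS(t)$.
\item $\cS(t)$ is connected. If $d\geq2$, each of its points is also the vertex of a cone contained in $\cS(t)$, whose radius $\ell>0$ and volume $v>0$ are independent of the point and of $t$.
\item For some $s\in(\frac d{2p},1)$, Morrey's inequality holds on $\cS(t)$ with a constant $C_s$ independent of $t$. That is, for all Lipschitz fields $\bw$ and all $\bx,\bx'\in\cS(t)$,
\begin{equation}\label{eq:morrey}
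|\bw-\bw'|\leq C_s\|\bw\|\,|\bx-\bx'|^{s-\frac d{2p}},\qquad
\|\bw\|^{2p}:=\iint\frac{|\bw-\bw'|^{2p}}{|\bx-\bx'|^{d+2sp}}\dx\dxp .
\end{equation}
\end{enumerate}
\item\label{H3} There is a constant $\rho_->0$ such that $\rho\geq\rho_-$ on $\cS(t)$ for all $t\geq0$.
\end{enumerate}

Assumptions \ref{H1} and \ref{H3} are those of \cite[\S6.1]{Tad2023}. The alternatives in \ref{H2} cover both the stated setting of that paper and its natural extension to a moving edge.

Condition (a) is one of its standing boundary conditions, \cite[(3.2)]{Tad2023}. So every solution to which its theorems apply, as they are stated, satisfies our \ref{H2}.

Its discussion, however, also has in mind a crowd whose edge moves, and we do not want the proof to rest on (a). The geometric hypothesis of \cite{Tad2023} is a Lipschitz or cone condition, written for $\cS(0)$ there and for $\cS(t)$ in \cite{LT2023}. It serves only to supply \eqref{eq:morrey} on $\cS(t)$ with a constant independent of time; see \cite[(6.8) and Appendix C]{Tad2023}. This is exactly (c). Condition (b) is the geometric hypothesis itself, imposed uniformly in time on a connected crowd. We make no claim about a moving crowd which satisfies neither (b) nor (c); the proof in \cite{Tad2023} does not apply to it either.

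\begin{lemma}[{\bf Uniform dispersion bound}]\label{lem:dispersion}
Under \ref{H1}--\ref{H3} there is a constant $D_+$ such that $D(t)\leq D_+$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $t$ and write $\cS=\cS(t)$, $D=D(t)$. Conservation of mass and \ref{H3} give
\begin{equation}\label{eq:volume}
|\cS|\leq M/\rho_- .
\end{equation}

(a) By \eqref{eq:transport}, $\ddt\int f\dx=\int_{\partial\cS}f\,\bu\cdot\bn\,\rd S=0$ for every smooth $f=f(\bx)$. Hence $\cS=\cS(0)$, and we take $D_+=D(0)$.

(b) If $d=1$ then $\cS$ is an interval, and $D=|\cS|\leq D_+:=M/\rho_-$. If $d\geq2$, let $\bx_0$ be an endpoint of a diameter. By connectedness there are points $\bx_j\in\cS$ with $|\bx_j-\bx_0|=2j\ell$, one for each integer $0\leq j\leq D/(2\ell)$. The open balls of radius $\ell$ around them are disjoint, and each meets $\cS$ in volume at least $v$. So $vD/(2\ell)\leq|\cS|$, and we take $D_+=2\ell M/(v\rho_-)$.

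(c) Apply \eqref{eq:morrey} to the \emph{position} field $\bw(\bx)=\bx$ at the two ends of a diameter, and raise to the power $2p$. With $\alpha:=2p(1-s)>0$, and $\omega_d$ the area of the unit sphere in $\R^d$,
\[
D^{\alpha+d}\leq C_s^{2p}\iint|\bx-\bx'|^{\alpha-d}\dx\dxp\leq C_s^{2p}\,|\cS|\,\frac{\omega_d}{\alpha}D^{\alpha}.
\]
Cancel $D^\alpha$ and take $D_+=\big(\omega_dC_s^{2p}M/(\alpha\rho_-)\big)^{1/d}$.
\end{proof}

The geometry here is classical. Part (b) is the standard packing argument. Part (c) is an elementary instance of the principle that a Sobolev embedding forces a lower bound on the measure of the domain \cite{HKT2008,Zho2015}. What we add is their use in place of the dynamical dispersion estimates of \cite{Tad2023}.

\subsection{Flocking in all dimensions}
Since $k$ is non-increasing, lemma \ref{lem:dispersion} gives $K(t)\geq k(D_+)t$. Inserting this in theorem \ref{thm:decay} completes the proof of the main result.

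\begin{theorem}[{\bf Flocking with entropic pressure}]\label{thm:flocking}
Let $d\geq1$ and $p\geq1$. Consider the $p$-alignment system \eqref{eqs:hydro} with a singular kernel of any order $(s,\beta)$, or more generally with any kernel whose minorant $k$ is positive. Assume \ref{H1}--\ref{H3}. Then $D(t)\leq D_+$ and, with $\kappa:=k(D_+)>0$,
\begin{equation}\label{eq:flocking}
\delE(t)\leq\left\{\begin{array}{ll}
e^{-2M\kappa t}\,\delE(0), & p=1,\\[1ex]
\big\{\delE(0)^{1-p}+(p-1)c_p\kappa t\big\}^{-\frac1{p-1}}\leq C(1+t)^{-\frac1{p-1}}, & p>1,
\end{array}\right.
\end{equation}
where $C$ depends only on $p$, $M$, $\kappa$ and $\delE(0)$.
\end{theorem}

\subsection{Singular, heavy-tailed kernels}
It remains to compare \eqref{eq:flocking} with the statements of \cite[\S6]{Tad2023}, which concern the kernels \eqref{eq:singular} with $\frac d{2p}<s<1$.

\smallskip\noindent
{\bf The multi-dimensional case, $p>1$}. Theorem 6.5 there asserts that
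\[
\delE(t)\leq Ct^{-\frac{1-\beta\gamma_p}{p-1}}\qquad\text{if }\ \beta\gamma_p<1,\qquad\gamma_p:=\frac{2p-1}{2p(1-s)+d}.
\]
This follows from \eqref{eq:flocking}, because $0<1-\beta\gamma_p\leq1$. Lemma 6.2 and Theorem 6.8 there assert that $D(t)\leq D_+$ and $\delE(t)\leq C(1+t)^{-1/(p-1)}$ when $1<p<\frac32$ and $\beta<(\frac32-p)d$. These are the conclusions of theorem \ref{thm:flocking}, which needs neither restriction.

\smallskip\noindent
{\bf The one-dimensional case, $p=1$}. In Theorem 6.4 there the crowd is an interval, so (b) holds and $D_+=M/\rho_-$. The assertion is
\[
\delE(t)\leq C\exp\{-2MC_k(1+t)^\sigma\}\,\delE(0),\qquad \sigma:=1-\frac{\beta}{3-2s}>0 .
\]
If $\beta>0$ then $\sigma<1$, so $C_k(1+t)^\sigma-\kappa t$ is bounded above and the assertion follows from \eqref{eq:flocking}. If $\beta=0$ we obtain the same exponential bound, with $C_k$ capped at $(\rho_-/M)^{1+2s}$ according to \eqref{eq:k}. Some cap has to be understood in the original statement as well: when $M/\rho_-\leq R$, the constant $C_k$ does not enter the equations and can be taken arbitrarily large.

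\begin{remark}[{\bf The role of the hypotheses}]
A uniform dispersion bound was left open in \cite{Tad2023} for $p=1$, for $p\geq\frac32$ and for $d\geq3$. Lemma \ref{lem:dispersion} supplies it in all these cases, without using the singular head or the heavy tail. This reflects the strength of \ref{H2} and \ref{H3}. As in \cite{Tad2023}, they are assumed here; deriving them from the initial data is a separate problem.
\end{remark}

\appendix
\section{The constant in the decay bound}\label{sec:constant}

Take $d=1$, $p=2$, $\phi\equiv k\equiv1$ and $M=1$. Without the factor $\frac32$, the bound in remark \ref{rem:constant} would read $\delE(t)\leq1/(4t)$. We construct a strong entropic solution on a time interval $[0,\eps^2]$, which also satisfies $\bu\cdot\bn=0$ and violates this bound at $t=\eps^2$.

Let $I=[-\frac12,\frac12]$ and $\langle f\rangle=\int_If\,\rd a$. Fix $\delta>0$ and an even, non-zero $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\chi\leq1$. For $0\leq\tau\leq1$ set
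\[
\Pi(\tau,a):=\frac{\chi(a)}{2(1+\delta)(\tau+\delta)},
\]
and consider, in the Banach space of odd $C^2(I)$ functions, the ordinary differential equations
\[
X_\tau=\eps w,\qquad w_\tau=-\eps\Pi_a-\big(w^2+3\langle w^2\rangle\big)w,\qquad X(0,a)=a,\quad w(0,a)=\sin2\pi a .
\]
If $\eps=0$, then $|w|$ is non-increasing and its $a$-derivatives obey linear equations with bounded coefficients, so the solution exists on $[0,1]$. Moreover $w^2+3\langle w^2\rangle\leq4$, whence
\begin{equation}\label{eq:kinetic-left}
\tfrac12\langle w(1,\cdot)^2\rangle\geq\tfrac14e^{-8}\qquad(\eps=0).
\end{equation}
For small $\eps>0$ the solution also exists on $[0,1]$, and it converges in $C^2(I)$ to the previous one as $\eps\to0$, uniformly in $\tau$. Since $w$ vanishes at $a=\pm\frac12$ and $X_a$ is close to $1$, the map $X(\tau,\cdot)$ is a diffeomorphism of $I$.

At the point $(t,x)=(\eps^2\tau,X(\tau,a))$ define
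\[
\rho=1/X_a,\qquad u=w/\eps,\qquad\PP=\Pi/\eps^2 .
\]
Then $\rho\,\rd x=\rd a$ and $2e=\Pi X_a/\eps^2$. For odd $w$ we have $\int_I(w'-w)^3\,\rd a'=-(w^2+3\langle w^2\rangle)w$, so the equations above are \eqref{eq:hydro} in Lagrangian coordinates. Both $u$ and $\PP$ vanish on $\partial I$, and the mean velocity is zero.

To verify \eqref{eq:entropic}, take the second $J$ in \eqref{eq:J} and put $G:=\partial_t(\rho e)+\partial_x(\rho eu)+\PP u_x+J$. As $\eps\to0$, uniformly in $\tau$,
\[
\eps^4\int_IG\,\rd x=\frac12\frac{\rd}{\rd\tau}\langle\Pi X_a\rangle+\eps\langle\Pi w_a\rangle+\langle\Pi^2X_a^2\rangle
\ \longrightarrow\ \frac{\langle\chi^2\rangle-(1+\delta)\langle\chi\rangle}{4(1+\delta)^2(\tau+\delta)^2}<0 .
\]
Define $q$ by $q_x=\int_IG\,\rd x-G$ and $q(t,-\frac12)=0$. Then $q(t,\frac12)=0$, and $G+q_x<0$ for small $\eps$, as required.

Finally, \eqref{eq:kinetic-left} gives
\[
\lim_{\eps\to0}\eps^2\,\delE(\eps^2)=\lim_{\eps\to0}\Big(\tfrac12\langle w^2\rangle+\tfrac12\langle\Pi X_a\rangle\Big)\Big|_{\tau=1}\geq\frac{e^{-8}}4+\frac{\langle\chi\rangle}{4(1+\delta)^2}.
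\]
The right-hand side exceeds $\frac14$ when $\delta$ is small and $\langle\chi\rangle$ is close to $1$. With such a choice, $\delE(\eps^2)>1/(4\eps^2)$ for all small $\eps$.

\end{document}
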